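\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\def\lie{{\mathfrak l}}
\def\lbar{{\bar{\mathfrak l}}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fc{{\mathfrak c}}
\def\fz{{\mathfrak z}}
\def\tO{\widetilde O}
\def\ep{\varepsilon}

\title{Construction of Chevalley Bases in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm which finds a Chevalley basis of a Chevalley
Lie algebra of rank $l$ and dimension $d$ over $\mathbb F_q$, in characteristic
at least $5$, using $\tO(ld^2+d\log q)$ field operations. For a simple algebra
the rank enters to the 5th power, although the number of structure constants
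grows like the 6th. For almost all input bases the cost falls to that of
multiplying $d\times d$ matrices and factorizing polynomials of degree $d$.
Up to logarithmic factors, the term $ld^2$ is optimal for direct sums of copies
of $\mathfrak{sl}_2$, and the number of adjoint matrices that we read is
optimal for the classical algebras.
\end{abstract}

\section{Introduction}

A Lie algebra is usually presented to a computer by its structure constants
with respect to some arbitrary basis $b_1,\ldots,b_d$. To make use of its
root system one must first change to a Chevalley basis. Over a finite field
the traditional obstacle is that very few Cartan subalgebras are split. There
is also a more mundane one: merely writing down $\ad x$ for one random element
$x$ involves all $d^3$ structure constants. We shall see that most of them need
never be looked at.

By a \emph{Chevalley Lie algebra} over $k=\mathbb F_q$ we mean
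$\lie=\Lie(G)/\fz$, where $G$ is a split connected reductive group with root
system $\Phi\ne\emptyset$, and $\fz$ is a central subspace, possibly zero. Its
\emph{Lie rank} is $l=d-|\Phi|$, where $d=\dim\lie$. We call the $d$ matrices
$\ad b_i$ the \emph{slices} of the array of structure constants.

\begin{Problem}\label{prob}
Given the Lie rank and the structure constants of a Chevalley Lie algebra
$\lie$, find a split Cartan subalgebra $\fh$, root vectors $e_\alpha$ and
coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$ for $\alpha\in\Phi$, and integers
$N_{\alpha\beta}$, satisfying Chevalley's relations
\cite[Section 4.2]{Carter}.
\end{Problem}

Polynomial-time solutions in characteristic $p\ge5$ are due to Ryba
\cite{Ryba} and to Cohen and Murray \cite{CM}. For simple algebras their
bounds involve $l^{11}$ and $l^9$ respectively. Magaard and Wilson \cite{MW}
gave the bound $O(ld^3\log q)$, which is $O(l^7\log q)$ in the simple case, and
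suggested that this was near the limit. It is the best published bound that we
know of. In characteristics $2$ and $3$, Cohen and Roozemond \cite{CR} find a
Chevalley basis from a given split Cartan subalgebra, and Roozemond \cite{Rooz}
has heuristic methods for finding the subalgebra.

We count as one field operation an arithmetic operation, comparison or random
choice in $k$, or the reading of one structure constant. The notation $\tO$
suppresses powers of $\log d$ only. We fix $\omega$ with $2<\omega<2.38$ such
that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations
\cite{CW}. We prove the following.

\begin{Theorem}\label{main}
Let $\lie$ be a Chevalley Lie algebra of Lie rank $l$ and dimension $d$ over a
field of order $q$ and characteristic $p$. Suppose that $p\ge5$, or that $p=3$
and $\Phi$ has no component $A_2$ or $G_2$. Then there is a Las Vegas algorithm
which, for every input basis, solves Problem~\ref{prob} in an expected number
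$$\tO(ld^2+d\log q)$$
of field operations. The expected number of slices that it reads is
$O(l\log^2d)$.
\end{Theorem}

If $\Phi$ is irreducible the bound is $\tO(l^5+l^2\log q)$, whereas the input
has $\Theta(l^6)$ entries. Naturally the algorithm trusts that its input is a
Chevalley Lie algebra of the stated rank. The term $ld^2$ is needed only for
unusual bases.

\begin{Theorem}\label{generic}
Under the same hypotheses, Problem~\ref{prob} can be solved in expected
$\tO(d^\omega+d\log q)$ field operations for all but a proportion $O(1/d)$ of
the ordered bases of $\lie$. For an arbitrary basis the same bound holds apart
from the cost of computing $\ad z$ for an expected $O(\log d)$ random elements
$z\in\lie$.
\end{Theorem}

Both bounds of Theorem~\ref{main} are sharp in the following sense.

\begin{Theorem}\label{lower}
Let $q$ be odd, and consider any Las Vegas algorithm for Problem~\ref{prob}.
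\begin{enumerate}
\item[(i)] For some basis of the direct sum of $l$ copies of
$\mathfrak{sl}_2$, it reads an expected $\Omega(ld^2)$ structure constants.
\item[(ii)] For some basis of each of $\mathfrak{sl}_n$, $\mathfrak{so}_n$,
$\mathfrak{sp}_n$ of rank $l\ge4$, it reads entries of at least $(l-1)/2$
different slices.
\end{enumerate}
\end{Theorem}

The main new point is that, whatever the basis, one can quickly select
$O(l\log d)$ basis vectors whose span meets a generic adjoint orbit. We use
this to find two elements whose adjoint matrices can replace the whole
multiplication table. Several other ingredients have precedents. Pairs of the
kind we use go back to Kuranishi's theorem on two-generation \cite{Kur}; see
\cite{CKS} for finite fields. Approaching a regular element by successive
perturbations is the idea behind the Cartan subalgebra algorithm of de Graaf,
Ivanyos and R\'onyai \cite{GIR}. Sorting random tori by classes of the Weyl
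group follows \cite{CM}, and our descent from an extension field adapts Glasby
and Howlett \cite{GH} and \cite[Section 4.2]{CM}.

\section{The main algorithm}\label{algorithm}

The hypotheses of Theorem~\ref{main} are in force until Section~\ref{bounds}.
They ensure that $N_{\alpha\beta}\ne0$ in $k$ whenever $\alpha+\beta\in\Phi$,
and that the roots are distinct non-zero linear forms on the span of the
coroots \cite[Proposition 3]{CR}. A component of rank $n$ has at most $4n^2$
roots, and its Cartan matrix has rank at least $n/2$ modulo $p$. Hence $\Phi$
has rank at most $2l$. In particular $d=O(l^2)$, so that $d^\omega=O(ld^2)$.

\paragraph{An extension field.}
If $q\ge100d^3$ put $r=1$. Otherwise choose a prime $r\ge\log_2(100d^3)$ which
does not divide $q-1$; by Chebyshev's estimates we may take $r=O(\log d)$. Let
$F$ be the field of order $Q=q^r\ge100d^3$. Constructing $F$, or performing an
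operation in it, costs $\tO(1)$. We write $\lie_F$ and $\lbar$ for the
extensions of $\lie$ to $F$ and to $\bar k$. Random elements are uniformly
distributed over $F$ unless we say otherwise. We often use the fact that a
non-zero polynomial of degree $m$, with coefficients in $\bar k$, vanishes at a
random point with probability at most $m/Q$.

For $d\times d$ matrices, echelon forms, kernels, inverses, characteristic
polynomials and sequences $v,Xv,\ldots,X^dv$ cost $\tO(d^\omega)$
\cite[Chapter 16]{BCS}. A polynomial of degree at most $d$ over $F$ can be
factorized in expected $\tO(d^2+d\log q)$ operations \cite{GS}.

\paragraph{Cyclic pairs.}
By the Jordan decomposition and the conjugacy theorems \cite{Borel}, every
$x\in\lbar$ is conjugate under $G$ to $s+n$, where $s$ is in the standard Cartan
subalgebra and $n$ is a combination of the $e_\alpha$ with $\alpha>0$ and
$\alpha(s)=0$. So $X=\ad x$ has characteristic polynomial $t^l\chi(t)$, where
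$\chi(t)=\prod_\alpha(t-\alpha(s))$. Call $x$ \emph{strongly regular} if
$$\Delta(x)=\chi(0)\,\mathrm{disc}(\chi)\ne0.$$
Here $\Delta$ is a non-zero $G$-invariant polynomial of degree at most $d^2$.
If $x$ is strongly regular then $n=0$, the connected centralizer of $x$ is a
maximal torus, $\ker X$ is the corresponding Cartan subalgebra, and the other
eigenspaces of $X$ are its root spaces.

Let $x\in\lie_F$ be strongly regular, and put $\fm=[x,\lie_F]$. The
\emph{support} of $y\in\fm$ is the set of roots at which $y$ has a non-zero
component. Over $\bar k$, the space $F[X]y$ spans exactly the root spaces in the
support. We call $(x,y)$ a \emph{cyclic pair} if $F[X]y=\fm$, that is, if the
support is $\Phi$.

\paragraph{The algorithm.}
For a set $S$ of indices let $U_S$ be the span of the $b_i$ with $i\in S$. The
constant $A$ is that of Lemma~\ref{nullity} below.

\begin{enumerate}
\item Find a strongly regular element $x$, starting with $S=\emptyset$.
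\begin{enumerate}
\item Pick a random $x\in U_S$, and find $P$ with
$\lie_F=U_P\oplus[x,\lie_F]$.
\item If $|P|\ge4Al$, adjoin to $S$ the results of $32Al$ independent random
draws from $P$, and return to (a).
\item Otherwise adjoin all of $P$ to $S$, and pick random $x\in U_S$ until $x$
is strongly regular.
\end{enumerate}
\item Extend $x$ to a cyclic pair. Start with $y=0$, and repeat the following
until $F[X]y=\fm$.
\begin{enumerate}
\item Find $P$ with $\lie_F=U_P\oplus\ker X\oplus F[X]y$. Form $R\subseteq P$ by
including each index independently with probability
$\pi=\min(1,160\,l\ln d/|P|)$. Set $y'=y+[x,u]$ for a random $u\in U_R$.
\item Do the following $\lceil\log_2d\rceil+2$ times: pick a random polynomial
$f$ of degree less than $d$, and replace $y'$ by $y'+[x,[y',f(X)y']]$.
\item If $y\in F[X]y'$, replace $y$ by $y'$.
\end{enumerate}
\item Find the ideals $\fk$ of $\lie$ which correspond to the components of
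$\Phi$.
\item Find a Chevalley basis of each $\fk$. In bounded rank this is done by a
direct search, and otherwise as follows.
\begin{enumerate}
\item Use a random element to find, inside $\fk_F$, the natural module of a
large classical subalgebra. Deduce a Chevalley basis of $\fk_F$.
\item Modify this basis so that it is defined over $k$.
\end{enumerate}
\item Compute the centralizer $\fh$ of all the coroots found in Step 4.
\end{enumerate}

\paragraph{Comments on the algorithm.}
In Steps 1 and 2 each element is stored together with its adjoint matrix. For
an element of $U_S$ this matrix costs $O(|S|d^2)$, for a bracket it is a
commutator of known matrices, and for $f(X)y'$ it is supplied by
Lemma~\ref{oracle}(i). After Step 2 the input is never read again, since
Lemma~\ref{oracle}(ii) provides any adjoint matrix that we require.

\section{Analysis of the algorithm}\label{analysis}

\paragraph{Lowering the nullity.}
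Write $\nu(x)=\dim\ker\ad x$. The next lemma says that if $\nu(x)$ is much
larger than $l$, then a perturbation in almost any direction lowers it by about
$\nu(x)/l$.

\begin{Lemma}\label{nullity}
There is an absolute constant $A\in\mathbb N$ with the following property. For
each $x\in\lbar$ and each integer $g\ge1$ there is a subspace
$N\supseteq[x,\lbar]$, of codimension at least $\nu(x)-Agl$ in $\lbar$, such
that for every $b\notin N$ we have $\nu(x+tb)\le\nu(x)-g$ for some
$t\in\bar k$.
\end{Lemma}

\begin{proof}
We may assume $x=s+n$ as above. The centralizer $\lie_0$ of $s$ is the image of
the Lie algebra of the reductive group $C_G(s)^\circ$, whose root system is
$\Psi=\{\alpha:\alpha(s)=0\}$. We have $\lbar=\lie_0\oplus[s,\lbar]$ as
$\lie_0$-modules, and $X=\ad x$ is invertible on the second summand.

Consider a component of $\Psi$ of classical type, and let $\fg$ be the
corresponding algebra $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or
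$\mathfrak{sp}(V)$. Put $\fg'=\mathfrak{pgl}(V)$ in the first case and
$\fg'=\fg$ otherwise. The trace form is a perfect pairing between $\fg$ and
$\fg'$, even if $p$ divides $\dim V$. The simply connected cover and the adjoint
quotient of this factor of $C_G(s)^\circ$ give homomorphisms
$\iota:\fg\to\lie_0$ and $\rho:\lie_0\to\fg'$. Their composite is the natural
map, and $\rho$ kills the images of the other components. Moreover $\rho(x)$ is
the image of a nilpotent element $n_0\in\fg$. Let $\fc$ be the centralizer of
$n_0$ in $\fg$.

The sum of the ideals $\iota(\fg)$ has codimension $O(l)$ in $\lie_0$, because
exceptional components have bounded size. The map from the direct sum of the
$\fg$ onto this sum has kernel of dimension $O(l)$. Summing over the classical
components, we therefore have
\begin{equation}\label{count}
\nu(x)\le\sum\dim\fc+O(l),\qquad \sum\dim V=O(l).
\end{equation}

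For $z\in\fg$ define a linear form $\lambda_z$ on $\lbar$ by
$\lambda_z(u)=\tr(z\rho(u))$ on $\lie_0$, and $\lambda_z=0$ on $[s,\lbar]$. The
map $z\mapsto\lambda_z$ is injective on the direct sum of all the $\fg$, and
\begin{equation}\label{invariance}
\lambda_z([\iota z',b])=\lambda_{[z,z']}(b)\qquad(z,z'\in\fg,\ b\in\lbar).
\end{equation}
If $z\in\fc$ then $\iota z\in\ker X$ and $\lambda_z$ kills $[x,\lbar]$.

Write $V=V_1\oplus V_2\oplus\cdots$, where $V_i$ is a sum of one or two Jordan
blocks of $n_0$ of size $m_i$, and $m_1\ge m_2\ge\cdots$. In the orthogonal and
symplectic cases we can take the $V_i$ mutually orthogonal
\cite[Section 1]{Jantzen}. Let $E_{ij}$ be the space of maps $V_j\to V_i$
commuting with $n_0$, extended by zero to $V$. For $i\ne j$ and
$\phi\in E_{ij}$, put $\hat\phi=\phi$ in the linear case, and otherwise
$\hat\phi=\phi-\phi^*$, where $\phi^*\in E_{ji}$ is the adjoint. Then $\fc$ is
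spanned by these $\hat\phi$ together with elements of $\bigoplus E_{ii}$.

Let $N$ be the common kernel of the $\lambda_{\hat\phi}$, for all classical
components and all $\phi\in E_{ij}$ with $|i-j|>g$. As $V_j$ has at most two
generators, $\dim E_{ij}\le2\dim V_i$. So the $E_{ij}$ with $|i-j|\le g$ have
total dimension at most $(4g+2)\dim V$. By (\ref{count}), the codimension of $N$
is at least $\nu(x)-O(gl)$.

Now let $b\notin N$. Then $\lambda_{\hat\phi}(b)\ne0$ for some
$\phi\in E_{ij}$ with $|i-j|>g$, and by linearity we may assume that $\phi$
involves only one block of $V_j$ and one of $V_i$. Every homomorphism
$\bar k[t]/(t^{m_j})\to\bar k[t]/(t^{m_i})$ is a polynomial multiple of
$1\mapsto t^{\max(0,m_i-m_j)}$, so it factors through a block of any size
between $m_i$ and $m_j$. Thus for each $a$ strictly between $i$ and $j$ we can
write $\phi=\phi_a\psi_a$ with $\phi_a\in E_{ia}$ and $\psi_a\in E_{aj}$.
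Multiplying block matrices gives
$$[\hat\phi_a,\hat\psi_{a'}]=\delta_{aa'}\hat\phi.$$
By (\ref{invariance}), the values
$\lambda_{\hat\phi_a}([\iota\hat\psi_{a'},b])$ form a non-zero scalar matrix of
order at least $g$. Hence the map $\ker X\to\lbar/[x,\lbar]$ induced by $\ad b$
has rank at least $g$. Choose bases of the domain and codomain in which
$X=\mathrm{diag}(I,0)$. Then some minor of $X+t\ad b$ of order $d-\nu(x)+g$ has
a non-zero coefficient of $t^g$, and the result follows.
\end{proof}

\paragraph{Step 1.}
Let $\nu(S)$ be the minimum of $\nu$ on $U_S\otimes\bar k$. In Step 1(a) put
$c=|P|=\nu(x)$; then $c=\nu(S)$ with probability at least $1-d/Q$. Suppose that
$c\ge4Al$, and put $g=\lfloor c/(4Al)\rfloor\ge c/(8Al)$.

Let $S'\supseteq S$ be the set reached after some of the draws in Step 1(b),
and suppose that $\nu(S')>c/2$. Each of the conditions
$$\nu(x')=\nu(S'),\qquad (U_P\otimes\bar k)+[x',\lbar]=\lbar$$
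defines a non-empty open subset of $U_{S'}\otimes\bar k$, the second because it
holds at $x$. Apply Lemma~\ref{nullity} to an $x'$ satisfying both. The quotient
$\lbar/N$ has dimension at least $c/4$ and is spanned by the $b_i$ with
$i\in P$. So at least a quarter of these lie outside $N$, and the next draw
lowers $\nu(S')$ by at least $g$ with probability at least $1/4$.

At most $4Al$ such successes are needed to reach $\nu(S')\le c/2$. By Markov's
inequality, $32Al$ draws achieve this with probability at least $1/2$. Each pass
therefore halves $\nu(S)$, or leads to Step 1(c), with probability at least
$1/3$. The number of passes has mean $O(\log d)$ and second moment
$O(\log^2d)$.

On adjoining $P$ in Step 1(c) we have $x\in U_S$ and $U_S+[x,\lie_F]=\lie_F$.
So the action map $G\times(U_S\otimes\bar k)\to\lbar$ has surjective
differential at $(1,x)$, and is dominant. The invariant $\Delta$ thus cannot
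vanish identically on $U_S\otimes\bar k$, and a random element of $U_S$ is
strongly regular with probability at least $1-d^2/Q$. Altogether Step 1 reads an
expected $O(l\log d)$ slices and costs $\tO(ld^2+d^\omega)$.

\paragraph{Computing adjoint matrices.}

\begin{Lemma}\label{oracle}
Let $x,y\in\lie_F$ with $x$ strongly regular, and suppose that $X=\ad x$ and
$Y=\ad y$ are known. Each of the following can be computed in expected
$\tO(d^\omega)$ operations, without reading the input:
\begin{enumerate}
\item[(i)] $\ad(f(X)y)$, for any polynomial $f$ of degree less than $d$;
\item[(ii)] $\ad z$, for any $z\in\lie_F$, provided $(x,y)$ is a cyclic pair.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $s$ and $t$ act on $\mathrm{End}(\lie_F)=\lie_F\otimes\lie_F^*$ as left
and right multiplication by $X$. By the Jacobi identity,
$\ad(f(X)y)=f(s-t)Y$. A random vector generates $\fm$ under $X$ with probability
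at least $1-d/Q$, and gives an explicit module isomorphism
$\lie_F\cong(F[s]/(s))^l\oplus F[s]/(\chi(s))$. Do the same for $\lie_F^*$.
After two matrix multiplications, $Y$ is expressed as an element of a direct sum
of rings $F[s,t]/(a(s),b(t))$, with $a(s)\in\{s,\chi(s)\}$ and
$b(t)\in\{t,\chi(t)\}$, of total dimension $d^2$. Expanding $f(s-t)$ by Pascal's
triangle, reducing it in these four rings, and multiplying cost $\tO(d^2)$ by
fast polynomial arithmetic. Then we change back to the original basis.

(ii) By linearity it suffices to treat $z\in\fm$ and $z\in\ker X$. If
$z\in\fm$, solve $z=f(X)y$ and use (i). If $z\in\ker X$, solve $f(X)y=-Yz$, the
right side being $[z,y]\in\fm$. Since $\ad z$ commutes with $X$, it equals
$f(X)$ on $F[X]y=\fm$, and it is zero on $\ker X$. Its matrix on the basis
$y,Xy,\ldots$ of $\fm$ is that of multiplication by $f$ modulo $\chi$, which
costs $O(d^2)$.
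\end{proof}

\paragraph{Step 2.}
Consider one pass, and let $\Sigma$ be the support of $y$. The coefficients of
the $e_\alpha$ ($\alpha\notin\Sigma$) in the $b_i$ ($i\in P$) form a
non-singular matrix. So there is a bijection $\alpha\mapsto i(\alpha)$ from
$\Phi\setminus\Sigma$ to $P$ such that $e_\alpha$ occurs in $b_{i(\alpha)}$.
Call $\alpha$ \emph{marked} if $\alpha\in\Sigma$ or $i(\alpha)\in R$. The roots
outside $\Sigma$ are marked independently with probability $\pi$. Each marked
root is in the support of $y+[x,u]$, except with probability at most $1/Q$.

Write $y'=\sum y_\alpha e_\alpha$. One replacement in Step 2(b) changes
$y_\gamma$ to
$$y_\gamma+\gamma(x)\sum_{\alpha+\beta=\gamma}
N_{\alpha\beta}\,y_\alpha y_\beta\,f(\beta(x)).$$
The values $f(\beta(x))$ are independent linear forms in the coefficients of
$f$. So, except with probability at most $d/Q$, the new support contains the old
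one and every root which is a sum of two of its members. The total probability
of all these exceptions in one pass is less than $1/10$; suppose that none
occurs.

If $\pi=1$ we obtain a cyclic pair. Otherwise let $m$ be the largest rank of a
component of $\Phi$ not contained in $\Sigma$, so that $|P|\le8ml$. For a
component of rank $n\ge m/2$ we have $n>\pi n\ge10\ln d$. In particular it is
classical, and we describe it in the usual coordinates $\ep_a$. For each of its
roots involving two coordinates, fix signs $\eta_a$ such that the root lies in
the subsystem $\{\eta_a\ep_a-\eta_b\ep_b:a\ne b\}$. The marked roots of this
subsystem are the edges of a random directed graph on $v\in\{n,n+1\}$ vertices.
Summing over cuts, the probability that it is not strongly connected is at most
$$2\sum_{1\le j\le v/2}v^je^{-\pi jv/2}\le2\sum_{j\ge1}d^{-4j}\le4d^{-4}.$$
There are at most $d$ such graphs to consider. If all are strongly connected,
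then after $\lceil\log_2d\rceil$ replacements the support contains every root
involving two coordinates, because each replacement halves distances.

In type $C_n$ one more replacement gives the long roots. In type $B_n$ some
short root is marked except with probability at most $d^{-20}$, and two more
replacements give the others. Thus with probability at least $1/2$ the pass
retains $\Sigma$ and completes every component of rank at least $m/2$. By
Step 2(c) the support never shrinks, so the expected number of passes is
$O(\log d)$. Step 2 therefore reads an expected $O(l\log^2d)$ slices and costs
$\tO(ld^2+d^\omega)$.

\paragraph{The Chevalley basis.}
In the rest of this section we analyse Step 4. So $\fk$ is a central quotient
of the Lie algebra of a simply connected simple group, given in coordinates
over $k$. We now let $d$, $l$, $\Phi$ and $G$ refer to $\fk$, but keep the same
field $F$, and the same meaning of $\tO$. A \emph{call} is a request for the
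adjoint matrix of an element of $\fk_F$. We shall show that Step 4 costs
$\tO(d^\omega+d\log q)$, together with a number of calls whose distribution has
a uniformly geometric tail.

\begin{Lemma}\label{basis}
Given a strongly regular $h\in\fk_F$ such that $\ad h$ has all its eigenvalues
in $F$, we can find a Chevalley basis with respect to $\ker\ad h$ using two
calls and $\tO(d^\omega+d\log q)$ operations. If the root spaces are defined
over $k$, then this basis lies in $\fk$.
\end{Lemma}

\begin{proof}
Factorize $\chi$. Applying the polynomials $\chi(t)/(t-\alpha(h))$ in $\ad h$ to
a cyclic vector of $[h,\fk_F]$ gives root vectors $v_\alpha$, at the cost of one
matrix product once the iterates of that vector are known. Scale each to have
first non-zero coordinate $1$. Put $v=\sum v_\alpha$, and write $\ad v$ in a
basis consisting of the $v_\alpha$ and a basis of $\ker\ad h$.

This one matrix contains the whole multiplication table. A term $v_\gamma$ in
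$[v,v_\beta]$ can only come from the $v_\alpha$ with
$\alpha(h)=\gamma(h)-\beta(h)$, which we look up in the sorted list of
eigenvalues. The Cartan component of $[v,v_\beta]$ is $[v_{-\beta},v_\beta]$.
For $h'\in\ker\ad h$ we have $[v,h']=-\sum\alpha(h')v_\alpha$.

Since the $N_{\alpha\beta}$ are non-zero we now know all root strings, and hence
all Cartan integers, in $\tO(d^2)$ operations. Call $\beta$ positive if the
first non-zero entry of $(\langle\beta,\alpha^\vee\rangle)_{\alpha\in\Phi}$ is
positive. This is a positive system, and the table shows which of its roots are
simple. For simple $\alpha$ put $e_\alpha=v_\alpha$, and choose the multiple
$e_{-\alpha}$ of $v_{-\alpha}$ which makes $\alpha(h_\alpha)=2$. The other root
vectors are scaled in order of height, using extraspecial pairs
\cite[Section 4.2]{Carter}. All the scalars are read from the table, and they
lie in $k$ if the $v_\alpha$ lie in $\fk$.
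\end{proof}

\paragraph{Random tori.}
Let $W$ be the Weyl group, and $K\supseteq k$ a field of order $Q'\ge100d^3$.
The Frobenius map of $K$ permutes the roots of a strongly regular
$x\in\fk_K$ as an element $w\in W$, determined up to conjugacy. We call the
class of $w$ the \emph{type} of $x$. An eigenvalue $\alpha(x)$ lies in $K$
exactly when $w$ fixes $\alpha$.

\begin{Lemma}\label{tori}
A random element of $\fk_K$ is strongly regular of type $w$ with probability at
least $1/(2|C_W(w)|)$.
\end{Lemma}

\begin{proof}
The condition is unaffected by adding central elements, so assume
$\fk=\Lie(G)$. The number of maximal tori of type $w$ defined over $K$ is
$|G(K)|/(|T_w(K)|\,|C_W(w)|)$, where $T_w$ is one of them
\cite[Section 3.3]{Carter2}. The order formulae give
$|G(K)|\ge Q'^d(1-1/Q')^l$ and $|T_w(K)|\le(Q'+1)^l$. The Lie algebra of each
torus has at least $Q'^l(1-d^2/Q')$ strongly regular points over $K$, and each
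such point determines the torus. Multiplying these estimates gives the result.
\end{proof}

\paragraph{Bounded rank.}
If $l$ is bounded, then $O(1)$ calls give the multiplication table of $\fk$. If
$q<100d^3$, an exhaustive search finds a Chevalley basis in constant time.
Otherwise Lemma~\ref{tori}, with $K=k$ and $w=1$, shows that with probability at
least $1/(2|W|)$ a random element of $\fk$ is strongly regular with all
eigenvalues in $k$. Lemma~\ref{basis} then applies.

\paragraph{Step 4(a).}
We may now assume that $l$ is large. Then $\fk=\fg/\fz$, where $\fg$ is
$\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, any form on $V$
has maximal Witt index, and $\fz$ consists of scalars. A \emph{standard basis}
will mean any basis in the linear case. Otherwise it means a basis of mutually
orthogonal hyperbolic pairs, with one further vector orthogonal to them if the
dimension is odd. In dimension $m$, finding one costs $O(m^3)$ operations and an
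expected $O(m)$ square roots (compare \cite[Section 4.2]{CM}). The elements of
$\fg$ which are diagonal in a standard basis form a split Cartan subalgebra.

One trial runs as follows. Pick a random $x\in\fk_F$, check that it is strongly
regular, and pick at random three non-zero eigenvalues of $X=\ad x$ lying in
$F$. Let $\alpha_1,\alpha_2,\alpha_3$ be the corresponding roots, and compute
$e_{\pm\alpha_j}$ and the coroots $h_j$. Let $C$ and $M'$ be the joint
eigenspaces of $h_1,h_2,h_3$ with eigenvalues $(0,0,0)$ and $(-1,1,0)$, and put
$M=[e_{\alpha_1},M']$. Find a standard basis of $M$ for the pairing
\begin{equation}\label{pairing}
(u,v)\mapsto[u,[e_{-\alpha_1},v]],
\end{equation}
taking any basis if the pairing is zero. Pick $h$ at random from the elements of
$C$ which act diagonally on this basis. If $h$ satisfies the hypotheses of
Lemma~\ref{basis}, apply that lemma. The trial is abandoned if a step is
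impossible, or if it exceeds a suitable constant multiple of the time bound
below. The final test ensures that any output is correct.

We show that a trial succeeds with probability bounded away from zero. Regard
$W$ as a group of permutations, or signed permutations, of the $\ep_a$. Consider
the $w$ whose underlying permutation has exactly four fixed points and no
$2$-cycle, and which change no sign at the fixed points. As $l\to\infty$ their
proportion tends to $e^{-3/2}/4!$ in the linear case, and to $1/16$ of this
otherwise. By Lemma~\ref{tori} we may suppose that $x$ has such a type, with
fixed weights $\ep_1,\ldots,\ep_4$. The roots fixed by $w$ are those involving
only these four coordinates, and there are at most $32$ of them. So with
probability bounded below we also have $\alpha_j=\ep_j-\ep_{j+1}$ for $j=1,2,3$.

In that event write $V_F=V'\oplus V''$, where $V'$ is the sum of the weight
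spaces for $\ep_1,\ldots,\ep_4$ and, if there is a form, their negatives, while
$V''$ is the sum of the others. Both are defined over $F$, and any form has
maximal Witt index on $V''$, by Witt's theorem. The values of a root on the
$h_j$ determine its first four coordinates modulo $p$, up to adding a multiple
of $(1,1,1,1)$. A root has at most two non-zero coordinates, so the roots
occurring in $C$ are those whose first four coordinates vanish. Likewise those
in $M'$ are the roots beginning $(0,1,0,0)$, together with $-2\ep_2$ in the
symplectic case when $p=3$. That extra root space is killed by $e_{\alpha_1}$,
so $M$ is the sum of the root spaces beginning $(1,0,0,0)$.

Thus $C$ is the image of the algebra of elements which preserve $V''$ and each
weight space in $V'$. As a $C$-module,
$M\cong\langle v_1\rangle\otimes(V'')^*$, where $v_1$ has weight $\ep_1$. In the
linear case (\ref{pairing}) is zero. Otherwise it is non-zero, takes values in
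the root space of $\ep_1+\ep_2$, and is invariant under the classical algebra of
$V''$. By Schur's lemma it is a multiple of the natural form on $(V'')^*$. A
standard basis of $M$ therefore corresponds to one of $V''$, up to scaling the
vectors. So the elements of $C$ acting diagonally on it form a split Cartan
subalgebra of $\fk_F$, and $h$ is suitable with probability at least $1-d^2/Q$.

As for the cost, only the computation of (\ref{pairing}) and of the action of
$C$ on $M$ needs comment. The spaces $C$, $M$ and $M''=[e_{-\alpha_1},M]$ are
$X$-invariant. In each of them, and in $\fk_F$, choose a basis for which $X$ is
the direct sum of a zero matrix and a companion matrix. For $M$ this is a basis
$u_j=X^ju_0$. One call gives $\ad u_0$, and
$$\ad u_{j+1}=X\ad u_j-(\ad u_j)X.$$
We apply this recurrence only to the restrictions $C\to M$ and $M''\to\fk_F$.
These have $O(ld)$ entries, and each step takes time linear in this number, so
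all $O(l)$ steps cost $O(d^2)$. The change to a standard basis of $M$ costs
$O(dl^\omega)=O(d^\omega)$, and diagonality is a system of $O(d)$ linear
equations. A trial thus uses $O(1)$ calls and $\tO(d^\omega+d\log q)$
operations.

\paragraph{Step 4(b).}
There is nothing to do unless $r>1$, in which case $\log q=\tO(1)$. The basis
just found gives an explicit isomorphism $\psi:\fk_F\to(\fg/\fz)_F$ which takes
$e_{\pm\alpha}$, for simple $\alpha$, to the usual matrices $E_{\pm\alpha}$ over
the prime field. An unknown Chevalley basis of $\fk$ gives another such
isomorphism $\psi_0$. The adjoint group over $F$ is transitive on triples
consisting of a split maximal torus, a positive system, and a choice of simple
root vectors. So, if the simple roots of the unknown basis are suitably
numbered, $\psi\psi_0^{-1}$ is conjugation by some $T\in\mathrm{GL}_m(F)$, where
$m=\dim V$, and $T$ preserves any form up to a scalar. Hence $\psi(\fk)$ is the
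image of $T\fg T^{-1}$. We shall find a scalar multiple of the $k$-space $Tk^m$.

Write $z^{(q)}$ for the result of raising all coordinates of $z$ to the $q$th
power. Transported by $\psi$, the Frobenius map of $\fk_F$ becomes
$z\mapsto Bz^{(q)}B^{-1}$, where $B=T(T^{(q)})^{-1}$. So we can compute
$$E'_{\pm\alpha}=BE_{\pm\alpha}B^{-1}$$
as the unique nilpotent matrix representing $\psi(e_{\pm\alpha}^{(q)})$. This
determines $B$ up to a scalar. Indeed the first basis vector spans the common
kernel of the $E_\alpha$, so its image spans that of the $E'_\alpha$. Each later
basis vector is a multiple of $E_{-\alpha}v$ for an earlier one $v$, and
$BE_{-\alpha}v=E'_{-\alpha}Bv$.

We thus know $cB$ for some unknown $c\in F^*$. The map $\theta(v)=cBv^{(q)}$
satisfies $\theta(Tv)=cTv^{(q)}$, so $\theta^r$ is the scalar $N_{F/k}(c)$.
As $r$ is prime to $q-1$, powering gives an $r$th root of this scalar in $k$.
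Dividing by it, we may assume $N_{F/k}(c)=1$. Then $c=a/a^q$ for some $a\in F^*$
by Hilbert's Theorem 90, and the fixed space of $\theta$ is $aTk^m$. We find it
by linear algebra over $k$ in dimension $rm$.

Any form, divided by one of its non-zero values on this space, is $k$-valued of
maximal Witt index there. Take a standard basis over $k$. The corresponding
diagonal subalgebra of $\fg_F$ has root spaces spanned by elements of
$T\fg T^{-1}$. Pull it back to $\fk_F$, pick random elements of it until one is
strongly regular, and apply Lemma~\ref{basis}. The result is a Chevalley basis of
$\fk$. Besides that lemma we have used an expected $O(1)$ calls and operations on
$d\times d$ matrices, and $\tO(m^4)=\tO(d^2)$ further field operations. This
completes the analysis of Step 4.

\section{Non-simple algebras}\label{reductive}

We return to the general algebra $\lie$, with a cyclic pair $(x,y)$ in hand. For
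each simple factor of $G$ let $\fk_i$ be the ideal of $\lie$ generated by its
root spaces. This is the image of the Lie algebra of the simply connected cover
of the factor. It does not depend on the torus, and it is defined over $k$
because $G$ is split. Distinct $\fk_i$ commute, although their centres may meet,
and their dimensions $d_i$ satisfy $\sum d_i\le2d$.

\paragraph{Finding the components.}
Factorize $\chi=\prod\chi_j$ over $F$, and decompose
$\fm\cong F[t]/(\chi)$ accordingly as $\bigoplus\fm_j$. The roots in $\fm_j$ are
Galois conjugate, so they lie in one component. Write $Y=\ad y$ in block form
with respect to $\ker X\oplus\bigoplus\fm_j$. Join $j$ to $j'$ if the
corresponding block is non-zero, or if $\chi_{j'}(t)=\pm\chi_j(-t)$. Since $y$
has full support, this happens exactly when some root in $\fm_j$ and some root
in $\fm_{j'}$ differ by a root or are opposite.

Two roots which are neither orthogonal nor proportional have a root as their sum
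or difference. So the connected components of this graph correspond to those of
$\Phi$. If $\fm^{(i)}$ is the sum of the $\fm_j$ in the $i$th component, then
$$(\fk_i)_F=\fm^{(i)}+Y\fm^{(i)},$$
since the Cartan component of $Ye_\alpha$ is a non-zero multiple of $h_\alpha$.
The reduced echelon basis of this space is defined over $k$. Thus Step 3 costs
$\tO(d^\omega+d\log q)$.

\paragraph{Sharing the calls.}
Run Step 4 on all the $\fk_i$ together. If they request the adjoint matrices of
elements $z_i$, compute $\ad(\sum z_i)$ by Lemma~\ref{oracle}(ii) and restrict
it to each $(\fk_i)_F$. This answers one call from every component at a total
cost of $\tO(d^\omega)$. There are at most $d$ components, and the number of
calls from each has a uniformly geometric tail, so the expected number of rounds
is $O(\log d)$. The remaining work is
$\sum\tO(d_i^\omega+d_i\log q)=\tO(d^\omega+d\log q)$.

\paragraph{The Cartan subalgebra.}
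Pick random $F$-linear combinations $h$ of the coroots found in Step 4 until the
$\alpha(h)$ are distinct and non-zero; each choice succeeds with probability at
least $1-d^2/Q$. Then $h$ is strongly regular in $\lie_F$, and its root vectors
are the $e_\alpha$ already found. The Cartan subalgebra $\ker\ad h$ is the
centralizer of all the $h_\alpha$, so it is defined over $k$. It is split, since
the $e_\alpha$ lie in $\lie$. Its reduced echelon basis completes the output.

Steps 3--5 therefore cost $\tO(d^\omega+d\log q)$ and read no slices. Adding the
cost of Steps 1 and 2, and recalling that $d^\omega=O(ld^2)$, proves
Theorem~\ref{main}.

\paragraph{Proof of Theorem~\ref{generic}.}
If $x,u\in\lie_F$ are random, then $(x,[x,u])$ is a cyclic pair except with
probability at most $(d^2+d)/Q=O(1/d)$. Given $\ad x$ and $\ad u$, this can be
tested in $\tO(d^\omega)$ operations, and on success Steps 1 and 2 can be
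omitted. Using a basis of $F$ over $k$, we can form $x$ and $u$ from $2r$ random
elements of $\lie$. This proves the second assertion.

For the first, we may assume that $d$ is large enough to have $2r\le d$, and use
$b_1,\ldots,b_{2r}$ instead. For a random ordered basis these are distributed as
independent random elements conditioned on linear independence, an event of
probability more than $1/2$. So the failure probability at most doubles.\qed

\section{Lower bounds}\label{bounds}

\paragraph{Proof of Theorem~\ref{lower}(i).}
Partition $\{1,\ldots,3l\}$ into triples. For each triple $i<j<m$ put
$$[b_i,b_j]=b_m,\qquad[b_j,b_m]=b_i,\qquad[b_m,b_i]=b_j,$$
and let distinct triples commute. As $\mathfrak{so}_3\cong\mathfrak{sl}_2$ over
a finite field of odd order, this is the required algebra. A Chevalley basis
reveals its simple ideals, and hence the partition. Reading a structure constant
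amounts to asking whether a given triple is a part.

Let $T\ge l$ be an integer at least twice the largest expected number of
constants read. Stopped after $T$ readings, the algorithm succeeds with
probability at least $1/2$ on each input. So for some fixed random choices it
identifies at least half of the partitions. We may assume that no question is
repeated, so that at most $l$ answers are positive. Counting sequences of answers
gives
$$\Bigl(\frac{eT}{l}\Bigr)^l\ge\sum_{j\le l}\binom Tj
\ge\frac12\cdot\frac{(3l)!}{6^l\,l!}\ge\frac12\Bigl(\frac{l^2}5\Bigr)^l.$$
Hence $T\ge l^3/(10e)$, which is $\Omega(ld^2)$ since $d=3l$.\qed

\paragraph{Proof of Theorem~\ref{lower}(ii).}
Take as input basis the $e_\alpha$ and the simple coroots. Each of these is
associated with a root, which involves at most two coordinates. Suppose that
some run ends after inspecting at most $(l-2)/2$ slices. Then two coordinates
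$\ep_a,\ep_b$ are involved in none of them; put $\gamma=\ep_a-\ep_b$. In every
inspected slice, the row and column belonging to $e_\gamma$ are zero.

Replacing $e_\gamma$ by $-e_\gamma$ in the basis therefore leaves these slices
unchanged, so the same run gives the same output. However, it changes the
structure constants for $[e_\gamma,e_{-\gamma}]$. A correct output determines
all the structure constants, because its root vectors and coroots span the
algebra. So the output is wrong for one of the two inputs.\qed

\paragraph{What remains open.}
For simple algebras, part (ii) shows that the exponent $5$ is optimal among
algorithms which read whole slices. For algorithms which read scattered entries
we have only the lower bound $\Omega(l^4)$ given by the size of the output. We
have not been able to decide whether the first bound of Theorem~\ref{generic}
can be attained for every basis of a simple algebra. By part (i), it cannot be
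attained for all semisimple algebras.

\section{Characteristics $2$ and $3$}

In characteristic $3$ the components that we exclude are those excluded in
\cite{Ryba}. For these, and in characteristic $2$, distinct roots can define the
same linear form \cite[Table 1]{CR}, and then there are no strongly regular
elements. Both the construction of a cyclic pair and Lemma~\ref{basis} would
have to be replaced, and we make no claim in these cases.

\end{document}
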